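\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\title[Fluctuations on Planar Lamplighter Groups]{Fluctuations of the Distance on Planar Lamplighter Groups}
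\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations in the law of large numbers of Erschler and Zheng for the lamplighter group $(\Z/2\Z)\wr\Z^2$. For every word metric and every symmetric, finitely supported, generating random walk $W_n$, the difference $|W_n|-\E|W_n|$ has order $n/(\log n)^2$. After rescaling, it converges in law to a negative multiple of the renormalized self-intersection local time of planar Brownian motion. Moreover,
$$\limsup\frac{|W_n|-\E|W_n|}{n\log\log\log n/(\log n)^2}\quad\text{and}\quad\liminf\frac{|W_n|-\E|W_n|}{n\log\log n/(\log n)^2}$$
are almost surely equal to nonzero constants, which we identify. With an explicit change of scale, the same holds for switch-walk-switch walks on $L\wr\Z^2$, for every nontrivial finitely generated group $L$.
\end{abstract}

\maketitle

\section{Introduction}

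Let $W_n$ be a random walk on a finitely generated group, and let $|W_n|$ be its word length. On many groups the ratio $|W_n|/\E|W_n|$ tends to $1$, and one then asks for the size and the law of $|W_n|-\E|W_n|$. Most of the known answers concern groups with some negative curvature, where the speed is linear and the fluctuations are Gaussian of order $\sqrt n$.

We answer this question for lamplighter groups over $\Z^2$. These include the basic examples in which a law of large numbers holds although the speed is sublinear. We find the order of the variance, the limit law, and both Laws of Iterated Logarithm with their constants.

\subsection{The distance on planar lamplighter groups}

An element of the wreath product $L\wr\Z^2$ is a pair $(f,y)$, where $f\colon\Z^2\to L$ is a finitely supported configuration of lamps and $y\in\Z^2$ is the position of the lamplighter. We write $W_n=(f_n,S_n)$, and let $R_n=|\set{S_0,\dots,S_n}|$ be the size of the range of the projected walk.

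For finite nontrivial $L$, Erschler showed that $\E|W_n|$ has the same order as $\E R_n$, namely $n/\log n$; see \cite{Er}. Finer information is harder to get, because computing $|W_n|$ amounts to solving a travelling salesman problem on the lit lamps. Erschler and Zheng \cite{EZ} overcame this, and proved that $|W_n|\log n/n$ converges almost surely to a positive constant. Their theorem leaves the following question.

\begin{ques}\label{q:main}
What are the order, the limit law and the almost sure extremes of $|W_n|-\E|W_n|$ on a lamplighter group over $\Z^2$?
\end{ques}

\subsection{Fluctuations around the mean}

Central limit theorems for $|W_n|$ hold on hyperbolic groups \cite{BQ} and on acylindrically hyperbolic groups \cite{MS}. On amenable groups, Laws of Iterated Logarithm have been obtained for wreath products over $\Z$ \cite{Re}, for some polycyclic and metabelian groups \cite{Th}, and for groups of polynomial growth and solvable groups of finite rank \cite{BTZ}. Those results estimate the uncentered distance $|W_n|$ up to a multiplicative constant. To our knowledge, no part of Question~\ref{q:main} has been answered before.

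The corresponding question for the range is well understood. Let $\Sigma$ be the covariance matrix of $S_1$, and put
$$\chi=2\pi\sqrt{\det\Sigma},$$
so that $\chi=\pi$ for the simple random walk. Let $\gamma$ be the renormalized self-intersection local time of a standard planar Brownian motion $\beta$, given formally by
$$\gamma=\iint_{0\le s<t\le1}\big(\delta_0(\beta_t-\beta_s)-\E\,\delta_0(\beta_t-\beta_s)\big)\,ds\,dt.$$
This random variable is not Gaussian, since its upper tail is exponential \cite{BC}. Finally, let $\Lambda$ be the least constant in the Gagliardo--Nirenberg inequality $\norm{v}_4^4\le\Lambda\norm{\nabla v}_2^2\norm{v}_2^2$ on $\R^2$.

\begin{thm}\label{thm:range}
Let $S_n$ be a random walk on $\Z^2$ whose step distribution is symmetric, finitely supported and generating.
\begin{enumerate}
\item \textup{(Jain and Pruitt \cite{JP}, Le Gall \cite{LG})} The variance of $R_n$ has order $n^2/(\log n)^4$, and
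$$\frac{(\log n)^2}{n}(R_n-\E R_n)\longrightarrow-2\pi\chi\gamma\quad\text{in law}.$$
\item \textup{(Bass, Chen and Rosen \cite{BCR}, sharpening \cite{BK})} Almost surely,
\begin{align*}
\limsup_{n\to\infty}\frac{(\log n)^2(R_n-\E R_n)}{n\log\log\log n}&=\chi,\\
\liminf_{n\to\infty}\frac{(\log n)^2(R_n-\E R_n)}{n\log\log n}&=-2\pi\chi\Lambda.
\end{align*}
\end{enumerate}
\end{thm}

Other sums over the range have also been studied. Hamana \cite{Ha} found the fluctuations of the number of sites visited a given number of times, and \v{C}ern\'y \cite{Ce} proved a law of large numbers for sums of powers of the local times.

For finite $L$ the ratio $|W_n|/R_n$ converges, but this is not enough to transfer Theorem~\ref{thm:range} to the distance. The cost per site of an optimal tour changes near the boundary of the range. This boundary has order $n/(\log n)^2$ sites \cite{BKYY}, which is exactly the order of the fluctuations.

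\subsection{Main results}

We work in either of the following two cases.
\begin{enumerate}
\item[(I)] The lamp group is $L=\Z/2\Z$. The word metric comes from an arbitrary finite symmetric generating set of $L\wr\Z^2$. The step distribution is an arbitrary symmetric, finitely supported, generating measure.
\item[(II)] The lamp group $L$ is an arbitrary nontrivial finitely generated group. The word metric comes from a finite symmetric generating set of $L$ together with the unit vectors of $\Z^2$. The step distribution is $\eta*\mu*\eta$, where $\eta$ and $\mu$ are symmetric, finitely supported, generating measures on $L$ and on $\Z^2$ respectively, and $\eta(e)>0$.
\end{enumerate}

The scale of the fluctuations involves two quantities. The first is a travelling salesman constant $\tau>0$, whose existence is recalled in Section~\ref{sec:metric}. In case (I), a uniform configuration on an $m\times m$ square has expected word length $(\tau+o(1))m^2$. In case (II), keep each site of such a square independently with probability $q=1-1/|L|$. The shortest tour of the kept sites has expected length $(\tau+o(1))m^2$. In particular $q=\tau=1$ when $L$ is infinite.

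The second quantity measures how far the speed on $L$ is from being additive. In case (II), let $\varphi(k)$ be the expected word length in $L$ of the $\eta$-random walk after $2k$ steps. In case (I), let $\varphi=0$. Put
$$g(k,m)=\varphi(k)+\varphi(m)-\varphi(k+m).$$
By the triangle inequality $g\ge0$. For large $n$, define
\begin{equation}\label{eq:theta}
\theta_n=\tau+\E\,g(Y,Y'),
\end{equation}
where $Y,Y'$ are independent geometric variables on $\set{1,2,\dots}$ with mean $(\log n)/\chi$.

\begin{thm}\label{thm:main}
In cases \textup{(I)} and \textup{(II)} the following hold.
\begin{enumerate}
\item We have $\Var|W_n|=(1+o(1))\,\theta_n^2\Var R_n$, which has order $\theta_n^2n^2/(\log n)^4$, and
$$\frac{(\log n)^2}{\theta_n n}\big(|W_n|-\E|W_n|\big)\longrightarrow-2\pi\chi\gamma\quad\text{in law}.$$
\item Almost surely,
\begin{align*}
\limsup_{n\to\infty}\frac{(\log n)^2\big(|W_n|-\E|W_n|\big)}{\theta_n\,n\log\log\log n}&=\chi,\\
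\liminf_{n\to\infty}\frac{(\log n)^2\big(|W_n|-\E|W_n|\big)}{\theta_n\,n\log\log n}&=-2\pi\chi\Lambda.
\end{align*}
\end{enumerate}
\end{thm}

No regularity is assumed of the speed on $L$. The lamp group affects the scale $\theta_n$, but not the limit law. We deduce the theorem from a comparison between the distance and the range along a single trajectory.

\begin{thm}\label{thm:approx}
In cases \textup{(I)} and \textup{(II)} there are deterministic numbers $\tilde\theta_n=(1+o(1))\theta_n$ such that
$$|W_n|-\E|W_n|=\tilde\theta_n\,(R_n-\E R_n)+O\left(\frac{\theta_n\,n}{(\log n)^{12/5}}\right),$$
both almost surely and in $L^2$.
\end{thm}

\begin{exmpl}\label{ex:main}
In case (I), $\theta_n=\tau$ for all $n$. Here are some instances of case (II), with $\mu$ the step of the simple random walk.
\begin{enumerate}
\item If $L$ is finite, then $\theta_n$ converges to $\tau+|L|^{-1}\sum_{a\in L}|a|_L$.
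\item If $L=\Z$ with its usual metric and $\eta$ has variance $\sigma^2$, then $\varphi(k)\sim2\sigma\sqrt{k/\pi}$ and $\theta_n\sim\frac{\sigma}{2\sqrt\pi}\sqrt{\log n}$. The fluctuations have order $n/(\log n)^{3/2}$.
\item If $\eta$ is a lazy simple random walk on a non-abelian free group, then $\varphi$ is linear up to a bounded error, so $\theta_n$ is bounded. The speed on $L\wr\Z^2$ is linear, yet the fluctuations have order $n/(\log n)^2$ and are not Gaussian.
\item For each $\frac12\le\delta<1$, Brieussel and Zheng \cite{BZ} constructed a group $L$ on which $\varphi(k)$ has order $k^\delta$. By Lemma~\ref{lem:power}, the fluctuations then have order $n/(\log n)^{2-\delta}$.
\end{enumerate}
\end{exmpl}

\begin{rem}
The letters $c$ and $C$ denote positive constants that may depend on the group, the word metric and the step distribution, and may change from line to line. For a random variable, $\norm{\cdot}_p$ is the $L^p$ norm.
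\end{rem}

\section{The word metric on planar lamplighter groups}\label{sec:metric}

In this section we show that the word length is nearly additive over squares. Arguments of this kind are classical for the Euclidean travelling salesman problem \cite{BHH,Yu}, and were applied to lamplighter groups in \cite{EZ}. An \textbf{$m$-square} is a translate of $\set{0,\dots,m-1}^2$.

\subsection{Tours}

\begin{defn}
Let $A\subset\Z^2$ be finite. In case (I), a \textbf{tour} of $A$ is a word in the generators which, read from some starting site, returns the lamplighter to that site and changes exactly the lamps in $A$. In case (II), it is a closed path of unit steps that visits every site of $A$. We write $T(A)$ for the least length of a tour of $A$, with $T(\varnothing)=0$.
\end{defn}

Let $w(a)=0$ in case (I) and $w(a)=|a|_L$ in case (II), for $a\in L$. A tour can be restarted at any of its sites, and it passes within bounded distance of every point of $A$. Unit steps have bounded word length, and so do single switches in case (I). It follows that if $y$ and $\supp f$ lie in $[-M,M]^2$ with $M\ge1$, then
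\begin{equation}\label{eq:length}
\Big|\,|(f,y)|-\sum_xw(f(x))-T(\supp f)\Big|\le CM.
\end{equation}
It also follows, as each generator changes boundedly many lamps, that for $A$ contained in an $m$-square
\begin{equation}\label{eq:Tbounds}
c|A|-1\le T(A)\le Cm^2.
\end{equation}

\subsection{Cutting a tour into squares}

\begin{lem}\label{lem:additive}
Let $1\le m\le M$, and let $A$ be contained in an $M$-square. Tile $\Z^2$ by the translates under $m\Z^2$ of an $m$-square. Then, summing over the tiles $Q$,
$$\Big|T(A)-\sum_QT(A\cap Q)\Big|\le\frac{CM^2}{m}.$$
\end{lem}
\begin{proof}
Only the tiles that meet the $M$-square contribute. They form a rectangular array of at most $9M^2/m^2$ tiles. Walking through this array and inserting an optimal tour of each $A\cap Q$ gives a tour of $A$, at an extra cost of $Cm$ per tile. This proves the upper bound on $T(A)$.

For the other inequality, view an optimal tour of $A$ as a multigraph on $\Z^2$ with one edge for each step. Let $d_1\ge1$ bound both the length of a step and the distance from its start to the lamps that it changes. Fix a tile $Q$, and let $E_Q$ be the multiset of edges with both ends in $Q$. Call \emph{band} the set of sites within distance $3d_1$ of both $Q$ and its complement. Choose a closed path $\mathcal C$ of at most $Cm$ unit steps that visits the whole band.

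If the tour leaves $Q$, then its maximal pieces inside $Q$ begin and end in the band, so $E_Q\cup\mathcal C$ is connected. If the tour stays in $Q$, we make this union connected by adding a doubled path of at most $Cm$ unit steps. In both cases all vertices of odd degree lie on $\mathcal C$. After doubling some edges of $\mathcal C$ all degrees are even, so the multigraph has an Euler circuit.

In case (II) this circuit is a tour of $A\cap Q$. In case (I), read each unit step as a word of bounded length that changes no lamp. Read an edge of $E_Q$ as the original generator or its inverse, according to the direction in which it is crossed. Both readings change the same lamps, because $L=\Z/2\Z$. Outside the band, the resulting word changes exactly the lamps of $A\cap Q$, and the lamps in the band can be corrected at a cost of $Cm$.

Thus $T(A\cap Q)\le|E_Q|+Cm$ in both cases. Since $\sum_Q|E_Q|\le T(A)$, summing over the tiles completes the proof.
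\end{proof}

Let $A_m$ contain each site of an $m$-square independently with probability $q=1-1/|L|$, and put $\tau_m=m^{-2}\E\,T(A_m)$. The lemma gives $|\tau_{mm'}-\tau_m|\le C/m$ for all $m,m'$. Hence $\tau_m$ is a Cauchy sequence. Its limit is the constant $\tau$ of the introduction, and $\tau>0$ by \eqref{eq:Tbounds}.

\section{Sketch of the proof}

By Lemma~\ref{lem:additive}, $|W_n|$ is close to a sum over sites $x$ of a function of the lamps in a square of polylogarithmic side at $x$. We split the visits to this square into excursions, each of which ends when the walk is at distance slightly less than $\sqrt n$ from $x$. Let $K_n(x)$ be the number of these excursions. Over $\Z$, counts of long excursions were used to estimate the distance up to constants by Brieussel and Zheng \cite{BZ} for the mean, and by Amir and Blachar \cite{AB} for almost sure bounds. Here we need an estimate whose error is smaller than the fluctuations.

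The effect of an excursion on the square is nearly independent of its endpoints. Decoupling of this kind is a standard tool for planar walks; see for example \cite{DPRZ}. It lets us replace the contribution of $x$ by a deterministic function $\bar F(K_n(x))$ of the number of excursions, with a total error of order $n/(\log n)^{10}$.

Up to powers of $\log\log n$, only $n/(\log n)^k$ sites have $k$ or more excursions. Therefore only the values $\bar F(1)$ and $\bar F(2)$ matter. These two numbers can be matched by a linear combination of two other local sums. One is the range $R_n$. The other is the sum of the local times, which equals $n+1$ and does not fluctuate. The effect of the boundary of the range is absorbed in the coefficient of this second sum, and we never have to compute it.

Section~\ref{sec:exc} defines the excursions and counts them. Section~\ref{sec:mark} treats a single excursion, and Section~\ref{sec:replace} proves the replacement estimate for a general local sum. We compute the coefficient of the range in Section~\ref{sec:coef}. The estimates are combined in Section~\ref{sec:total}, and the theorems are deduced in Section~\ref{sec:proof}. Appendix~\ref{app:facts} lists the facts about planar random walks that we use.

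\section{The number of excursions at a site}\label{sec:exc}

Until the end of Section~\ref{sec:total}, $N$ is a large integer and $N\le n\le2N$. All estimates are uniform in such $n$, and $o(1)$ refers to $N\to\infty$. We set
$$u=\log N,\qquad b=\lceil u^{10}\rceil,\qquad r=N^{1/4},\qquad\rho=\frac{\sqrt N}{u^{75}},$$
and $B=\set{0,\dots,b-1}^2$. From now on distances in $\Z^2$ are measured in the norm $|y|=(y\cdot\Sigma^{-1}y)^{1/2}$, and $D(x,s)=\set{y\in\Z^2:|y-x|\le s}$. Fix $d$ such that a step of $W_n$ moves the lamplighter by at most $d$, and changes only lamps within distance $d$ of its starting site.

\subsection{The local state}

Let $\cM=L^B\times\set{0,1,2,\dots}$, with the product $(\omega,\ell)(\omega',\ell')=(\omega\omega',\ell+\ell')$ and identity $(e,0)$. The \textbf{state at $x$} at time $n$ is
$$\xi_n(x)=\big((f_n(x+y))_{y\in B},\ \ell_n(x)\big)\in\cM,$$
where $\ell_n(x)=|\set{0\le t\le n:S_t=x}|$. Define $F=F_L+F_T$ on $\cM$ by
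$$F_L(\omega,\ell)=w(\omega(0)),\qquad F_T(\omega,\ell)=b^{-2}\,T(\supp\omega).$$
By \eqref{eq:Tbounds}, $0\le F_T\le C$.

\begin{lem}\label{lem:local}
We have $\big\|\,|W_n|-\sum_xF(\xi_n(x))\big\|_2\le CNu^{-10}$.
\end{lem}
\begin{proof}
The squares $x+B$ split into $b^2$ tilings of $\Z^2$. The sum $\sum_xF_T(\xi_n(x))$ is the average, over these tilings, of $\sum_QT(Q\cap\supp f_n)$. Let $S^*=\max_{t\le2N}|S_t|$. By \eqref{eq:length} and Lemma~\ref{lem:additive}, the difference in the statement is at most $C(b+S^*)^2/b$. Since $\norm{S^*}_4\le C\sqrt N$, the claim follows.
\end{proof}

\subsection{Excursions}

\begin{defn}
Fix $x\in\Z^2$, and let $\sigma_1\ge0$ be the first time that $S_t\in D(x,r)$. Inductively, let $\sigma_i'$ be the first time after $\sigma_i$ that $S_t\notin D(x,\rho)$, and let $\sigma_{i+1}$ be the first time after $\sigma_i'$ that $S_t\in D(x,r)$. The part of the walk between the times $\sigma_i$ and $\sigma_i'$ is the $i$-th \textbf{excursion at $x$}. We put $K_n(x)=|\set{i:\sigma_i\le n}|$.

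The \textbf{mark} of this excursion is the pair $\zeta_i(x)=(\omega,\ell)\in\cM$. Here $\omega(y)$ is the element by which the excursion multiplies the lamp at $x+y$, and $\ell$ is the number of its visits to $x$.
\end{defn}

All these times are finite, by recurrence. Steps outside the excursions at $x$ do not change the state at $x$. Hence $\xi_n(x)=(e,0)$ if $K_n(x)=0$, and
\begin{equation}\label{eq:product}
\xi_n(x)=\zeta_1(x)\cdots\zeta_{K_n(x)}(x)\qquad\text{if }S_n\notin D(x,\rho).
\end{equation}

\begin{lem}\label{lem:return}
There is a constant $C_1$ such that, with $\eps=C_1(\log u)/u$, a walk started outside $D(x,\rho)$ enters $D(x,r)$ within $2N$ steps with probability at most $\eps$.
\end{lem}
\begin{proof}
Let $\rho'=u\sqrt N$. By Doob's inequality, the probability of moving a distance $\rho'$ within $2N$ steps is at most $Cu^{-2}$. This handles starting sites outside $D(x,2\rho')$. From the other starting sites, it remains to bound the probability of entering $D(x,r)$ before leaving $D(x,3\rho')$. By optional stopping for the potential kernel and \eqref{eq:kernel}, this probability is at most
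$$\frac{\log(3\rho'/\rho)+C}{\log(3\rho'/r)-C}\le\frac{C\log u}{u}.\qedhere$$
\end{proof}

By the strong Markov property, for $k\ge1$,
\begin{equation}\label{eq:Ktail}
\Pr(K_{2N}(x)\ge k)\le\Pr(K_{2N}(x)\ge1)\,\eps^{k-1}.
\end{equation}
Let $\cD=D(0,\sqrt N\log u)$. For $x\notin\cD$, Azuma's inequality gives $\Pr(K_{2N}(x)\ge1)\le Ce^{-c|x|^2/N}$. Since $e^{-c(\log u)^2}$ decays faster than any power of $u$,
\begin{equation}\label{eq:far}
\sum_{x\notin\cD}\Pr(K_{2N}(x)\ge1)^{1/4}\le Nu^{-20}.
\end{equation}

\subsection{Excursions at two sites}\label{ss:two}

Call a pair $(x,y)\in\cD^2$ \textbf{separated} if $|x|$, $|y|$ and $|x-y|$ all exceed $3\rho$. The number of pairs in $\cD^2$ that are not separated is at most
\begin{equation}\label{eq:near}
C|\cD|\rho^2\le N^2u^{-100}.
\end{equation}

Fix a separated pair. The excursions at $x$ and at $y$ occupy disjoint time intervals, and we list them together in chronological order. The trajectory then alternates between \textbf{gaps} and excursions, beginning with a gap. Each gap starts outside $D(x,\rho)\cup D(y,\rho)$, and ends on entering $D(x,r)\cup D(y,r)$.

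Let $J$ be the largest $j\ge0$ such that the first $j$ gaps have total duration at most $n$. The event $\set{J\ge j}$ is determined by the time at which the $j$-th excursion begins. Every excursion that begins by time $n$ is among the first $J$. Together with Lemma~\ref{lem:return}, this gives
\begin{equation}\label{eq:J}
K_n(x)+K_n(y)\le J,\qquad\Pr(J\ge j)\le(2\eps)^j.
\end{equation}

\begin{lem}\label{lem:U}
Let $U_k=|\set{x:K_{2N}(x)\ge k}|$. For every $k\ge1$,
$$\norm{U_k}_2\le CN(\log u)^2(2\eps)^k+CNu^{-20}\eps^{(k-1)/2}.$$
\end{lem}
\begin{proof}
By Minkowski's inequality, \eqref{eq:Ktail} and \eqref{eq:far}, the sites outside $\cD$ contribute at most $Nu^{-20}\eps^{(k-1)/2}$. For the sites in $\cD$ we expand the square. A separated pair contributes at most $(2\eps)^{2k}$, by \eqref{eq:J} with $n=2N$. Any other pair contributes at most $\eps^{k-1}$. Now use \eqref{eq:near} and $|\cD|\le CN(\log u)^2$.
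\end{proof}

\section{The mark of a single excursion}\label{sec:mark}

In this section $x=0$. We write $\Pr_z$ for the law of the walk whose lamplighter starts at $z$, stopped at the time $\sigma$ when it leaves $D(0,\rho)$. Let $G(z,y)$ be the expected number of visits to $y$ under $\Pr_z$. An excursion that follows a gap starts in the ring
$$\partial=\set{z\in\Z^2:r-d<|z|\le r}.$$
Let $B^+$ be the set of sites within distance $2d$ of $B$. By \eqref{eq:kernel} and \eqref{eq:green}, for $z\in\partial$ and $y,y'\in B^+$,
\begin{align}
G(z,y)&=\frac2\chi\log\frac\rho r+O\Big(\frac br\Big),\label{eq:G1}\\
G(y,y')&=\frac2\chi\log\rho+k_0-\mathfrak a(y-y')+O\Big(\frac b\rho\Big).\label{eq:G2}
\end{align}
In particular
\begin{equation}\label{eq:G3}
G(y,y)=\frac u\chi+O(\log u),\qquad\Pr_z(\text{hit }y)=\frac{G(z,y)}{G(y,y)}=\frac12+o(1).
\end{equation}

Given that $y$ is hit, the number of visits to $y$ is geometric with mean $G(y,y)$, and it is independent of the exit site $S_\sigma$. Consequently, if $V$ is the number of visits to $D(0,d)$ before time $\sigma$, then
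\begin{equation}\label{eq:visits}
\norm V_4\le Cu
\end{equation}
from every starting site, with or without conditioning on $S_\sigma$. Define the \textbf{size} of an element of $\cM$ by $s(\omega,\ell)=\ell+|\omega(0)|_L$. The size is subadditive. The mark of an excursion, or of an initial part of one, has size at most $CV$.

Fix $z_0\in\partial$, and let $\nu$ be the law of the mark under $\Pr_{z_0}$.

\begin{lem}\label{lem:decouple}
Let $z\in\partial$, and let $z'$ be a possible value of $S_\sigma$. The law of the mark under $\Pr_z(\,\cdot\mid S_\sigma=z')$ is within $N^{-1/5}$ of $\nu$ in total variation.
\end{lem}
\begin{proof}
Call \emph{core} the first site of $B^+$ that is visited, together with the sequence of increments of $W$ between the first and the last visit to $B^+$. The core is empty if $B^+$ is not visited. It determines the mark, so it suffices to compare the laws of the core.

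For $y,y'\in B^+$, let $\Pi(y,y')$ be the probability under $\Pr_y$ that the walk returns to $B^+$ and first does so at $y'$. Let $v_z(y)$ be the probability under $\Pr_z$ that the walk visits $B^+$ and first does so at $y$. As row vectors on $B^+$, we have $G(z,\cdot)=v_z\sum_{k\ge0}\Pi^k$, that is, $v_z=G(z,\cdot)(I-\Pi)$. Since $\Pi$ is substochastic, \eqref{eq:G1} gives
$$\sum_{y\in B^+}|v_z(y)-v_{z_0}(y)|\le2\sum_{y\in B^+}|G(z,y)-G(z_0,y)|\le\frac{Cb^3}{r}.$$
So the laws of the core under $\Pr_z$ and $\Pr_{z_0}$ are within $Cb^3/r$ of each other.

We now condition on the exit site. Let $\psi(y)=\Pr_y(S_\sigma=z')$. Consider a nonempty core $\kappa$ that runs from $y$ to $y'$, and let $m(\kappa)$ be $v_z(y)$ times the product of the probabilities of its increments. Then
\begin{align*}
\Pr_z(\text{core}=\kappa)&=m(\kappa)\,\big((I-\Pi)1\big)(y'),\\
\Pr_z(\text{core}=\kappa\mid S_\sigma=z')&=m(\kappa)\,\big((I-\Pi)\psi\big)(y')/\psi(z).
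\end{align*}
By \eqref{eq:harnack}, $\psi/\psi(z)=1+O(r/\rho)$ on $B^+$, so these two probabilities differ by at most $Cm(\kappa)r/\rho$. Moreover,
$$\sum_\kappa m(\kappa)=\sum_{y\in B^+}G(z,y)\le Cb^2u.$$
The empty core is the complement of the nonempty ones. Hence conditioning changes the law of the core by at most $Cb^2ur/\rho$. Both errors are at most $N^{-1/4}$ times a power of $u$, which proves the lemma.
\end{proof}

\section{From local sums to excursion counts}\label{sec:replace}

For a function $H$ on $\cM$, write
$$\bar H(k)=\E\,H(\zeta_1\cdots\zeta_k),$$
where $\zeta_1,\zeta_2,\dots$ are independent with law $\nu$.

\begin{prop}\label{prop:replace}
Let $H\colon\cM\to\R$ satisfy $H(e,0)=0$ and $|H|\le u(1+s)$. Then
$$\Big\|\sum_x\big(H(\xi_n(x))-\bar H(K_n(x))\big)\Big\|_2\le CNu^{-10}.$$
\end{prop}
\begin{proof}
Let $Z_x=H(\xi_n(x))-\bar H(K_n(x))$. It vanishes when $K_n(x)=0$. The event $\set{K_n(x)\ge i}$ is determined when the $i$-th excursion at $x$ begins. Therefore \eqref{eq:Ktail} and \eqref{eq:visits} give
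$$\norm{s(\xi_n(x))}_4\le\sum_{i\ge1}Cu\,\eps^{(i-1)/4}\le Cu.$$
Also $|\bar H(k)|\le Cku^2$. It follows that $\norm{Z_x}_4\le Cu^2$.

By H\"older's inequality and \eqref{eq:far}, $\sum_{x\notin\cD}\norm{Z_x}_2\le CNu^{-18}$. Next we expand $\E(\sum_{x\in\cD}Z_x)^2$. By \eqref{eq:near}, the pairs that are not separated contribute at most $CN^2u^{-96}$. Since $|\cD|^2\le CN^2(\log u)^4$, it remains to prove that
\begin{equation}\label{eq:cov}
|\E Z_xZ_y|\le Cu^{-21}\qquad\text{for every separated pair }(x,y).
\end{equation}

Fix such a pair, and recall the gaps and the variable $J$ from Subsection~\ref{ss:two}. Let $J_x$ be the number of excursions at $x$ among the first $J$ excursions, and put
$$Z_x'=H\big(\zeta_1(x)\cdots\zeta_{J_x}(x)\big)-\bar H(J_x).$$
Define $J_y$ and $Z_y'$ in the same way. The argument above, with \eqref{eq:J} in place of \eqref{eq:Ktail}, bounds $\norm{Z_x'}_4$ and $\norm{Z_y'}_4$ by $Cu^2$. We prove \eqref{eq:cov} in two steps.

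\emph{Step 1: $Z_x=Z_x'$ with high probability.} Let $\Delta$ be the total duration of the first $J$ excursions. Given the past, an excursion has expected duration at most $C\rho^2$. Hence
$$\E\Delta\le C\rho^2\sum_{j\ge1}\Pr(J\ge j)\le CNu^{-150}.$$
The first $J$ excursions end by time $n+\Delta$. Suppose that the walk avoids $D(x,\rho)$ during $[n,n+\Delta]$. Then those among them that are at $x$ have ended by time $n$. So $J_x=K_n(x)$, and $Z_x=Z_x'$ by \eqref{eq:product}. Therefore
\begin{align*}
\Pr(Z_x\ne Z_x')\le{}&\Pr\big(\Delta>Nu^{-100}\big)+\Pr\big(|S_n-x|\le\rho+\sqrt Nu^{-25}\big)\\
&+\Pr\Big(\max_{t\le Nu^{-100}}|S_{n+t}-S_n|>\sqrt Nu^{-25}\Big).
\end{align*}
Each term is at most $Cu^{-50}$, by Markov's inequality, by \eqref{eq:llt} and by Doob's inequality respectively. The same bound holds at $y$. By the Cauchy--Schwarz inequality,
$$|\E Z_xZ_y-\E Z_x'Z_y'|\le Cu^4\cdot u^{-25}.$$

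\emph{Step 2: $Z_x'$ and $Z_y'$ are nearly orthogonal.} Let $\cG$ be the $\sigma$-field generated by all the gaps, each recorded as a finite path in $\Z^2$ without its starting time. The variables $J$, $J_x$ and $J_y$ are $\cG$-measurable. By the strong Markov property, the excursions are independent given $\cG$. The $j$-th one is a walk started at the last site of the $j$-th gap, and conditioned to leave its disc at the first site of the next gap. In particular, $Z_x'$ and $Z_y'$ are independent given $\cG$.

Conditionally on $\cG$, Lemma~\ref{lem:decouple} couples $\zeta_1(x),\dots,\zeta_{J_x}(x)$ with independent samples from $\nu$, with failure probability at most $JN^{-1/5}$. For either sequence, \eqref{eq:visits} shows that the value of $H$ at the product has conditional $L^2$ norm at most $CJu^2$. Thus
$$\big|\E[Z_x'\mid\cG]\big|\le CJ^{3/2}u^2N^{-1/10},$$
and likewise at $y$. By \eqref{eq:J}, $\E J^3\le C$, so $|\E Z_x'Z_y'|\le Cu^4N^{-1/5}$. Together with Step 1, this proves \eqref{eq:cov}.
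\end{proof}

\section{The coefficient of the range}\label{sec:coef}

Let $h$ be the $\nu$-probability that $\ell>0$. By \eqref{eq:G3}, $h=\frac12+o(1)$. Define
\begin{equation}\label{eq:thetatilde}
\tilde\theta=\tilde\theta(N)=\frac{2\bar F(1)-\bar F(2)}{h^2}.
\end{equation}
We estimate the contributions of $F_T$ and $F_L$ separately.

\subsection{The contribution of the tour}

\begin{lem}\label{lem:tour}
For $k=1,2$ we have $\bar F_T(k)=(1-2^{-k})\tau+o(1)$.
\end{lem}
\begin{proof}
Write $\zeta_1\cdots\zeta_k=(\omega,\ell)$, and fix $m$. We claim that, uniformly over $m$-squares $Q\subset B$, the law of $Q\cap\supp\omega$ converges to the following mixture: the empty set with probability $2^{-k}$, and a copy of $A_m$ otherwise.

Consider one excursion, and sites $y,y'$ within distance $d$ of $Q$. By \eqref{eq:G2}, the probability that it hits $y$ but not $y'$ is at most
$$1-\frac{G(y,y')}{G(y',y')}=\frac{\mathfrak a(y-y')+O(1)}{G(y',y')}=o(1).$$
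For fixed $j$, the probability that it visits $y$ between $1$ and $j$ times is at most $j/G(y,y)=o(1)$. So, by \eqref{eq:G3}, with probability $\frac12+o(1)$ the excursion does not come within distance $d$ of $Q$. With probability $\frac12+o(1)$ it visits every site of $Q$ more than $j$ times.

In case (II), condition on the paths of the $k$ excursions in $\Z^2$. The lamps in $Q$ are then independent, and a site visited $i$ times in total carries a lamp with law $\eta^{*2i}$. Since $\eta^{*2i}(e)\to1/|L|$ as $i\to\infty$, the claim follows.

In case (I), fix $y\in Q$ and condition one excursion to hit $y$. Between its first and last visits to $y$, it makes $i$ loops with probability $p_y(1-p_y)^i$, where $p_y=1/G(y,y)$. These loops are independent and identically distributed, and they are independent of the rest of the excursion.

Let $\phi$ be a nontrivial character of $(\Z/2\Z)^Q$. The support of the step distribution generates the group, so some sequence of steps from $y$ to $y$ has an effect on $Q$ with $\phi=-1$. Cutting it at its returns to $y$, we find a single loop with this property. Up to translation, this loop depends only on $m$ and $\phi$. Hence the mean $\lambda$ of $\phi$ on one loop is at most $1-c(m)$, with $c(m)>0$. The mean of $\phi$ on all the loops together is
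$$\frac{p_y}{1-(1-p_y)\lambda}=o(1).$$
So the effect on $Q$ of an excursion that hits $y$ is asymptotically uniform, and the claim follows in this case too.

Now apply Lemma~\ref{lem:additive} to $\supp\omega\subset B$. The tiles that meet $B$ without being contained in it contribute $O(bm)$ in total, by \eqref{eq:Tbounds}. Therefore
$$\bar F_T(k)=(1-2^{-k})\tau_m+O(1/m)+o(1).$$
Letting $N\to\infty$ and then $m\to\infty$ finishes the proof.
\end{proof}

\subsection{The contribution of the lamps}

\begin{prop}\label{prop:coef}
We have $\tilde\theta=(1+o(1))\theta_n$, and
$$|3\bar F(1)-\bar F(3)|\le C(\log u)^2\theta_n.$$
\end{prop}
\begin{proof}
Let $\ell_i$ be the second coordinate of $\zeta_i$. It equals $0$ with probability $1-h$. Otherwise it is geometric with success probability $p=1/G(0,0)$. Let $Y_1,Y_2,Y_3$ be independent geometric variables with this parameter.

In case (II) each visit to a site comes with two independent switches, and in case (I) both $F_L$ and $\varphi$ vanish. In either case $\bar F_L(k)=\E\varphi(\ell_1+\dots+\ell_k)$. The function $g$ is nonnegative, and vanishes when one of its arguments is $0$. Hence
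\begin{equation}\label{eq:def2}
2\bar F_L(1)-\bar F_L(2)=\E g(\ell_1,\ell_2)=h^2\,\E g(Y_1,Y_2)
\end{equation}
and
\begin{equation}\label{eq:def3}
\begin{aligned}
0\le3\bar F_L(1)-\bar F_L(3)&=\E g(\ell_1,\ell_2)+\E g(\ell_1+\ell_2,\ell_3)\\
&\le2\,\E g(Y_1,Y_2)+\E g(Y_1+Y_2,Y_3).
\end{aligned}
\end{equation}

Let $k_*=u(\log u)^2$. We have $g(k,m)\le C(k+m)$, and all our geometric variables have mean at most $Cu$. So the event that an argument of $g$ exceeds $k_*$ contributes $o(1)$ to each of the expectations in \eqref{eq:theta}, \eqref{eq:def2} and \eqref{eq:def3}.

By \eqref{eq:G3}, $p=\frac{\chi}{\log n}\big(1+O(\frac{\log u}{u})\big)$. Thus, with $Y$ as in \eqref{eq:theta} and uniformly in $1\le k\le k_*$,
$$\frac{\Pr(Y_1=k)}{\Pr(Y=k)}=1+o(1),\qquad\frac{\Pr(Y_1+Y_2=k)}{\Pr(Y_1=k)}=\frac{(k-1)p}{1-p}\le C(\log u)^2.$$
Since $g\ge0$, these bounds give
\begin{align*}
\E g(Y_1,Y_2)&=(1+o(1))\,\E g(Y,Y')+o(1),\\
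\E g(Y_1+Y_2,Y_3)&\le C(\log u)^2\,\E g(Y_1,Y_2)+o(1).
\end{align*}
By Lemma~\ref{lem:tour}, $2\bar F_T(1)-\bar F_T(2)=\frac\tau4+o(1)=h^2\tau+o(1)$. Both assertions now follow from \eqref{eq:def2} and \eqref{eq:def3}, because $F_T$ is bounded and $\theta_n\ge\tau>0$.
\end{proof}

The next lemma is needed only for Example~\ref{ex:main}.

\begin{lem}\label{lem:power}
If $ck^\delta\le\varphi(k)\le Ck^\delta$ for all $k$, where $0<\delta<1$, then $\theta_n$ has order $(\log n)^\delta$.
\end{lem}
\begin{proof}
The upper bound follows from $g(k,m)\le\varphi(k)+\varphi(m)$. For the lower bound, let $t=\lceil\log n\rceil$, and let $k_1,\dots,k_j$ be independent and uniform on $\set{t+1,\dots,2t}$. If $j$ is a large enough constant, then
$$\sum_{i=2}^jg(k_1+\dots+k_{i-1},k_i)=\sum_{i=1}^j\varphi(k_i)-\varphi\Big(\sum_{i=1}^jk_i\Big)\ge\big(cj-C(2j)^\delta\big)t^\delta\ge t^\delta.$$
Each pair of arguments on the left takes values in $[1,2jt]^2$, and has point probabilities at most $t^{-2}$. On this set the point probabilities of $(Y,Y')$ are at least a constant times $t^{-2}$. Taking expectations and using $g\ge0$, we conclude that $\E g(Y,Y')$ is at least a constant times $t^\delta$.
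\end{proof}

\section{Comparing the distance with the range}\label{sec:total}

\begin{prop}\label{prop:total}
There is a deterministic number $\alpha=\alpha(N)$ such that
$$\Big\|\max_{N\le n\le2N}\big|\,|W_n|-\tilde\theta R_n-\alpha(n+1)\big|\,\Big\|_2\le C\,\theta_N\,\frac{N(\log u)^7}{u^3}.$$
\end{prop}
\begin{proof}
Define $H$ on $\cM$ by
$$H(\omega,\ell)=F(\omega,\ell)-\tilde\theta\,1_{\set{\ell>0}}-\alpha\ell,\qquad\text{where }\ \alpha=\frac{\bar F(1)-\tilde\theta h}{h\,G(0,0)}.$$
Then
$$\bar H(k)=\bar F(k)-\tilde\theta\big(1-(1-h)^k\big)-k\alpha h\,G(0,0).$$
The choice of $\alpha$ gives $\bar H(1)=0$, and \eqref{eq:thetatilde} gives $2\bar H(1)-\bar H(2)=0$. Thus
$$\bar H(0)=\bar H(1)=\bar H(2)=0.$$

By \eqref{eq:visits}, $\bar F(k)\le Cku$. Hence $|\tilde\theta|\le Cu$ and $|\alpha|\le C$, and so $|H|\le Cu(1+s)$ and $|\bar H(k)|\le Cku$. For $k=3$, Proposition~\ref{prop:coef} gives the better bound
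$$|\bar H(3)|=|\bar H(3)-3\bar H(1)|\le|\bar F(3)-3\bar F(1)|+3|\tilde\theta|\le C(\log u)^2\theta_N.$$
Since $K_n(x)\le K_{2N}(x)$, for every $n\le2N$ we have
$$\sum_x|\bar H(K_n(x))|\le X,\qquad\text{where }\ X=C(\log u)^2\theta_NU_3+Cu\sum_{k\ge4}U_k.$$
By Lemma~\ref{lem:U} and $\theta_N\ge\tau$,
\begin{equation}\label{eq:X}
\norm X_2\le C\,\theta_N\,\frac{N(\log u)^7}{u^3}.
\end{equation}

Let $\cE_n=|W_n|-\tilde\theta R_n-\alpha(n+1)$. We have $\sum_x1_{\set{\ell_n(x)>0}}=R_n$ and $\sum_x\ell_n(x)=n+1$, so
$$\cE_n=\Big(|W_n|-\sum_xF(\xi_n(x))\Big)+\sum_xH(\xi_n(x)).$$
Apply Lemma~\ref{lem:local} to the first term, and Proposition~\ref{prop:replace} to a constant multiple of $H$. This gives $|\cE_n|\le X+X_n$, where $X_n\ge0$ and $\norm{X_n}_2\le CNu^{-10}$.

To pass to the maximum, note that $|\cE_{n+1}-\cE_n|\le Cu$. Choose a set $I$ of at most $2u^5$ integers in $[N,2N]$, such that every point of this interval is within $Nu^{-5}$ of $I$. Then
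$$\max_{N\le n\le2N}|\cE_n|\le X+\sum_{n\in I}X_n+CNu^{-4}.$$
The last two terms have $L^2$ norm at most $CNu^{-4}$, so the proposition follows from \eqref{eq:X}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For large $n$, let $N=2^j$ satisfy $N\le n<2N$, and set $\tilde\theta_n=\tilde\theta(N)$. By Proposition~\ref{prop:coef}, both $\tilde\theta_n$ and $\theta_N$ equal $(1+o(1))\theta_n$. With $\cE_n$ as in the last proof,
$$|W_n|-\E|W_n|-\tilde\theta_n(R_n-\E R_n)=\cE_n-\E\cE_n.$$
By Proposition~\ref{prop:total}, the maximum of $|\cE_n-\E\cE_n|$ over $N\le n<2N$ has $L^2$ norm at most $C\theta_NN(\log u)^7u^{-3}$. This proves the assertion in $L^2$. By Chebyshev's inequality,
$$\Pr\Big(\max_{N\le n<2N}|\cE_n-\E\cE_n|>\frac{\theta_NN}{u^{12/5}}\Big)\le\frac{C(\log u)^{14}}{u^{6/5}}.$$
As $u=j\log2$, these probabilities have a finite sum over $j$. The almost sure assertion follows from the Borel--Cantelli lemma.
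\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The step distribution of $S_n$ is symmetric, finitely supported and generating, so Theorem~\ref{thm:range} applies to it. By Theorem~\ref{thm:approx},
$$\frac{(\log n)^2}{\theta_nn}\big(|W_n|-\E|W_n|\big)=\frac{\tilde\theta_n}{\theta_n}\cdot\frac{(\log n)^2}{n}(R_n-\E R_n)+O\big((\log n)^{-2/5}\big)$$
almost surely and in $L^2$, and the deterministic factor $\tilde\theta_n/\theta_n$ tends to $1$. The estimate in $L^2$ and part (1) of Theorem~\ref{thm:range} give the variance and the limit law. The almost sure estimate and part (2) give the two Laws of Iterated Logarithm.
\end{proof}

\appendix

\section{Facts about planar random walks}\label{app:facts}

Let $S_n$ be a random walk on $\Z^2$ whose step distribution is symmetric, finitely supported and generating. We keep the notation $|y|$, $D(x,s)$ and $\chi$ from above. The following facts can be found in \cite{LL}.

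By the local limit theorem \cite[Chapter 2]{LL}, for all $y$ and all $n\ge1$,
\begin{equation}\label{eq:llt}
\Pr(S_n=y)\le C/n.
\end{equation}

The potential kernel $\mathfrak a$ vanishes at $0$ and is harmonic everywhere else. For some constant $k_0$ it satisfies \cite[Section 4.4]{LL}
\begin{equation}\label{eq:kernel}
\mathfrak a(y)=\frac2\chi\log|y|+k_0+O(|y|^{-1}).
\end{equation}
If $\sigma$ is the exit time from a finite set, then the Green function of this set is \cite[Section 4.6]{LL}
\begin{equation}\label{eq:green}
G(z,y)=\E_z\,\mathfrak a(S_\sigma-y)-\mathfrak a(z-y).
\end{equation}

Finally, let $\psi\ge0$ be harmonic on $D(0,\rho)$, where $\rho$ is large, and let $1\le r\le\rho/10$. The difference estimate and the Harnack inequality \cite[Section 6.3]{LL} give
\begin{equation}\label{eq:harnack}
|\psi(y)-\psi(z)|\le\frac{Cr}{\rho}\,\psi(z)\qquad\text{for all }y,z\in D(0,r).
\end{equation}

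\end{document}
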